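\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Equivalence of macro tree transducers]{Periodicity theorems and an equivalence algorithm for \\ non-self-nested macro tree transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Macro tree transducer, equivalence problem, free algebra, skew polynomial ring, multilinear identity.}

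\begin{document}

\begin{abstract}
We consider deterministic macro tree transducers in which no recursive call on an input subtree occurs inside the arguments of another call on the same subtree. We prove that their equivalence is decidable. This settles the non-self-nested case of a problem raised by Engelfriet in 1980. Subtrees and parameters may be copied freely, and the two transducers may nest their calls in different orders. The proof reduces the question to a zero test for multilinear recurrences in a free associative algebra. Up to terms of smaller arity, all identities among the values of such a recurrence follow from identities among solutions of two-sided linear equations. These solutions are periodic enough to be tested on matrices of computable size. The problem for self-nested transducers remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Equivalence algorithms for automata usually rest on a finiteness theorem from algebra. For tree automata with weights in a field, a dimension count suffices \cite{Sei}. Multitape automata need the same count over a skew field \cite{HK}, and deterministic tree-to-string transducers need Hilbert's basis theorem \cite{SMK}.

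No such argument is known for \emph{macro tree transducers} \cite{EV}, which model structural recursion on trees with accumulating parameters. The decidability of their equivalence has been open since \cite{Eng}. In this paper, we prove decidability under one syntactic condition. We first fix some terminology.

A (total, deterministic) macro tree transducer has finite ranked input and output alphabets and finitely many states, each with a fixed number of parameters. For each state $q$ and input symbol $f$, it has one rule
\[ q(f(x_1,\ldots,x_r),y_1,\ldots,y_k)\ \longrightarrow\ s. \]
The term $s$ is built from output symbols, the parameters $y_j$, and \emph{calls} $q'(x_i,s_1,\ldots,s_l)$, whose arguments $s_1,\ldots,s_l$ are terms of the same kind.With \emph{regular look-ahead}, the rule may also depend on the states that a deterministic bottom-up tree automaton assigns to $x_1,\ldots,x_r$. The transducer sends a tree $t$ to the normal form of $q_0(t,c_1,\ldots,c_k)$, for a fixed state $q_0$ and fixed output trees $c_j$.

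\begin{defn}
A macro tree transducer is \emph{non-self-nested} if, in every rule and for every $i$, no call on $x_i$ occurs inside the arguments of another call on $x_i$.
\end{defn}

Seidl, Maneth and Kemper \cite{SMK} studied this condition for transducers with unary output. It holds, in particular, whenever no rule mentions an input variable twice. Our main result is the following.

\begin{thm}\label{mainthm}
It is decidable whether two non-self-nested macro tree transducers, with or without regular look-ahead, agree on a given regular set of input trees.
\end{thm}

\begin{ex}\label{ex:parity}
Consider the rules $q(e,y_1,y_2)\to\delta(y_1,y_2)$ and
\[ q(f(x_1,x_2),y_1,y_2)\ \longrightarrow\ q\bigl(x_1,\,q(x_2,y_1,y_2),\,q(x_2,y_2,y_1)\bigr). \]
An input with $k$ leaves produces the complete binary tree of height $k$, and each leaf of the output records the parity of the number of right turns above it. Exchanging $x_1$ and $x_2$ on the right-hand side therefore gives an equivalent transducer, although the order of nesting is reversed. Write $a$ and $b$ for left and right turns. The paths to $y_1$ and $y_2$ are then listed by the first row of $\left(\begin{smallmatrix}a&b\\ b&a\end{smallmatrix}\right)^k$, and the equivalence expresses that powers of a matrix commute. \qed
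\end{ex}

The example suggests passing to the free algebra $F=\Q\ang{\Sigma}$ on a finite nonempty alphabet $\Sigma$. A \emph{multilinear automaton} assigns to each input symbol $f$ of rank $r$ a map $\mu_f:(F^n)^r\to F^n$. Each coordinate of $\mu_f(\x_1,\ldots,\x_r)$ is a finite sum of terms
\begin{equation}\label{term}
u_0\,(\x_{\pi(1)})_{i_1}\,u_1\cdots(\x_{\pi(r)})_{i_r}\,u_r,
\end{equation}
with $u_j\in F$ and with a permutation $\pi$ that may vary from term to term. The \emph{value} of a tree is given by $\x(f(t_1,\ldots,t_r))=\mu_f(\x(t_1),\ldots,\x(t_r))$. We deduce Theorem \ref{mainthm} from an algebraic statement.

\begin{thm}\label{zerothm}
Given a multilinear automaton and a map $\ell_0(\x)=\sum_j u_j(\x)_{i_j}v_j$ with $u_j,v_j\in F$, it is decidable whether $\ell_0(\x(t))=0$ for all trees $t$.
\end{thm}

\begin{rem}
For matrices of any fixed size, the corresponding question is linear algebra. This alone does not suffice, because matrix algebras satisfy polynomial identities; see \cite{Mak} for the same obstacle in the case of grammars. Our task is to isolate the identities that matrices of computable size do detect, and to derive all others from them.
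\end{rem}

We know of the following earlier results on the equivalence problem. It is decidable for transducers without parameters \cite{Es}, and for separated transducers with no nested calls \cite{CF,SPM}. Both classes are non-self-nested. It is also decidable for transducers of linear size increase \cite{EM1,EM2} and for those with monadic output \cite{SMK}. These two classes permit self-nesting but restrict the output, and Example \ref{ex:parity} lies in neither. In the other direction, Xiao and Sun \cite{XS} recently proved that equivalence of higher-order recursion schemes is undecidable.

The idea of doing linear algebra over a skew field to compare automata is due to Harju and Karhum\"aki \cite{HK}. The search for an inductive invariant, run in parallel with a search for a counterexample, follows \cite{SMK}. We work in the letterplace ring of La Scala and Levandovskyy \cite{LL}.

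The paper is arranged as follows. Section \ref{ring} introduces this ring. Section \ref{periodic} proves the periodicity results, and Section \ref{identities} describes all multilinear identities in terms of periodic ones. Section \ref{algorithms} contains the proofs of Theorems \ref{zerothm} and \ref{mainthm}. Section \ref{open} lists some remaining questions.

\section{The letterplace ring}\label{ring}

Let $L=\Q(t_{a,i}:a\in\Sigma,\ i\in\Z)$, and let $\sigma$ be the automorphism $t_{a,i}\mapsto t_{a,i+1}$. We call $i$ the \emph{site} of $t_{a,i}$ and write $t_i=(t_{a,i})_{a\in\Sigma}$. Put
\[ \Lambda=L[z^{\pm1};\sigma],\qquad zf=\sigma(f)z. \]
The map $a\mapsto t_{a,0}z$ sends a word $a_0\cdots a_{k-1}$ to $t_{a_0,0}\cdots t_{a_{k-1},k-1}z^k$, so it embeds $F$ in $\Lambda$. An element $\sum f_kz^k$ has \emph{radius} at most $R$ if all its degrees $k$ and all its sites lie in $[-R,R]$. We always take $R\ge1$. The anti-automorphism $z\mapsto z$, $t_i\mapsto t_{-1-i}$ reverses words, so each statement below has a mirror image.

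Unmarked tensor products are over $\Q$. We use the following standard facts on skew polynomial rings; see \cite{GW}. A skew Laurent extension of a two-sided Ore domain by an automorphism is again a two-sided Ore domain. The ring $\Lambda$ is a left and right Euclidean domain, and hence its torsion-free modules are flat. Let $D$ be its skew field of fractions. The ring $\Lambda^e=\Lambda\otimes\Lambda^{\op}$ is an Ore domain, whose skew field of fractions $E$ contains $D\otimes D^{\op}$. Arithmetic in these rings is effective, since common multiples can be found by search.

We order Laurent monomials in the $t_{a,i}$ lexicographically. Here $t_{a,i}\succ t_{b,j}$ if $i<j$, or if $i=j$ and $a$ precedes $b$ in a fixed ordering of $\Sigma$. This order is $\sigma$-invariant. Every nonzero $f\in L$ has a computable expansion as an iterated Laurent series in decreasing monomials, and in particular a leading monomial.

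For $y\in F$, let $\ang{y,w}$ be the coefficient of the word $w$, extended linearly in $w$. The \emph{quotients} of $y$ are the polynomials $p^{-1}yq^{-1}=\sum_w\ang{y,pwq}w$, for words $p,q$. The \emph{least word} of $y\ne0$ is the lexicographically first of the shortest words in its support, and its length is the \emph{order} of $y$. The zero polynomial has infinite order. The order of a vector is the least order of its coordinates.

\subsection{Torsion sets}

The ring $\Lambda^e$ acts on $D$ by $(u\otimes v)\cdot s=usv$.

\begin{defn}
A set $S\subseteq D$ is \emph{torsion} if $d\cdot S=0$ for some nonzero $d\in\Lambda^e$. We call $d$ an \emph{annihilator} of $S$.
\end{defn}

A nonzero annihilator in $D\otimes D^{\op}$ suffices, as denominators can be cleared on the left. Hence $uSv$ is torsion if $S$ is torsion and $u,v\in D$. Sums of torsion subspaces are torsion, by taking a common left multiple of the annihilators. Since $z\otimes1-1\otimes z$ annihilates $\Q$, every finite-dimensional $\Q$-subspace is torsion. All these constructions are effective.

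\subsection{Forms and their cores}

A \emph{form} is a row $\ell\in N=(\Lambda^e)^n$. It defines a map $\ell(\x)=\sum_i\ell_i\cdot(\x)_i$ on $\Lambda^n$.

Fix finitely many forms. Write each as a sum of maps $\x\mapsto u(\x)_iv$, with $u,v$ homogeneous in $z$ and of radius at most $R$, and put $m=2R+1$. If $y\in F$ has order greater than $3m$, then
\[ uyv=\sum_{|p|=m-\deg u}\ \sum_{|q|=m-\deg v}(up)\,(p^{-1}yq^{-1})\,(qv). \]
Collecting terms, we obtain, for each of our forms and every $\x\in F^n$ of order greater than $3m$,
\begin{equation}\label{cores}
\ell(\x)=z^m\Bigl(\sum_{i,j}\psi_i\,y_{ij}(\x)\,\varphi_j\Bigr)z^m .
\end{equation}
Here the $\psi_i\in L$ are $\Q$-linearly independent with sites in $[-2m,0)$, and the $\varphi_j\in L$ are $\Q$-linearly independent with sites in $[0,2m)$. Each $y_{ij}(\x)\in F$ is a fixed linear combination of quotients of coordinates of $\x$. We call the $y_{ij}(\x)$ the \emph{cores} of $\ell(\x)$.

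It follows that a product $W=\ell_1(\x_1)\cdots\ell_s(\x_s)$ of our forms satisfies
\begin{equation}\label{blocks}
z^mWz^m=\sum \kappa_0\,y_1\,\kappa_1\cdots y_s\,\kappa_s .
\end{equation}
In this sum, $y_i$ is a core of $\ell_i(\x_i)$. The $\kappa_i$ come from a finite set $\mathcal K$ of elements $fz^{2m}$, where $f$ has sites in $[0,2m)$. The next lemma moves such expressions back into a free algebra.

\begin{lem}\label{encode}
One can compute a finite alphabet $A\supseteq\Sigma$ and an injective homomorphism $\gamma$ from the algebra generated by $F$ and $\mathcal K$ into $\Q\ang A$, which preserves degrees and fixes $F$.
\end{lem}

\begin{proof}
An element of this algebra has the form $\sum_{k\ge0}f_kz^k$, where $f_k$ has sites in $[0,k)$. For $b\geq1$, let $A$ be the set of Laurent monomials in $t_0$ with exponents in $[-b,b]$, and identify $a$ with $t_{a,0}$. Expand $f_k$, discard the monomials having an exponent outside $[-b,b]$, and read each remaining monomial site by site as a word of length $k$. This defines $\gamma$. It is multiplicative, because the two factors of $f_k\sigma^k(g_l)$ occupy disjoint sites.

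Let $q$ be a common denominator for $\mathcal K$, and put $q_k=\prod_{i=0}^k\sigma^i(q)$. Then $q_k$ and $q_kf_k$ are polynomials. Their degree in each single variable has a computable bound depending only on $\mathcal K$, since each site meets at most $2m$ of the $\sigma^i(q)$. Take $b$ to be this bound. The leading monomial of a nonzero $f_k$ is then never discarded.
\end{proof}

\section{Periodicity of torsion polynomials}\label{periodic}

In this section, we show that the quotients of the cores of a torsion set are again torsion. We then deduce that sums of products of cores are detected by matrices of computable size.

\begin{lem}\label{powers}
Let $C$ be a square matrix over $D$. The entries of $1,C,C^2,\ldots$ form a torsion set, and an annihilator can be computed.
\end{lem}

\begin{proof}
Choose a nonzero $p\in\Q[\tau]$ for which $\ker p(C)$ has maximal dimension. By Fitting's lemma, $C$ is conjugate to $C_1\oplus C_2$, where $p(C_1)=0$ and $\chi(C_2)$ is invertible for every nonzero $\chi\in\Q[\tau]$. The powers of $C_1$ span a finite-dimensional $\Q$-space, so we may assume that $C=C_2$.

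The map $X\mapsto CX-XC$ is given by a square matrix $\Theta$ over $D\otimes D^{\op}$. If $\Theta$ is invertible over $E$, then $H\Theta=dI$ for some matrix $H$ over $\Lambda^e$ and some nonzero $d\in\Lambda^e$. This $d$ annihilates the entries of every matrix commuting with $C$.

Suppose that $\Theta$ is singular, and let $\Lambda_0=\Q[t_{a,i}][z^{\pm1};\sigma]$. Write $C=q^{-1}C'$, with $q\in\Lambda_0$ and $C'$ over $\Lambda_0$. Clearing the denominators of a kernel vector of $\Theta$ gives a nonzero matrix $Y$ over $\Lambda_0\otimes D$ with
\[ (C'\otimes1)\,Y=(q\otimes1)\,Y\,(1\otimes C). \]

Any given nonzero element of $\Lambda_0$ is invertible under some representation $\rho:\Lambda_0\to M_\pi(\Q)$. Indeed, send $t_{a,i}$ to $\operatorname{diag}(\theta_{a,i+j})_{j\in\Z/\pi}$ and $z$ to $\zeta$ times the cyclic shift. For large $\pi$ and general $\theta$, the term of lowest degree is invertible, so the determinant is a nonzero Laurent polynomial in $\zeta$.

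We can thus choose $\rho$ with $\rho(q)$ invertible and $Y'=(\rho\otimes1)Y\ne0$. The rational matrix $M=\rho(q)^{-1}\rho(C')$ satisfies $MY'=Y'(1\otimes C)$. If $\chi$ is its characteristic polynomial, then $Y'\chi(1\otimes C)=0$. This contradicts the invertibility of $\chi(C)$.

Finally, we may search for $d$, because a candidate can be checked. Each sequence $d\cdot(C^l)_{ij}$ has the form $\lambda\widetilde C^l\nu$, for an explicit row $\lambda$, matrix $\widetilde C$ and column $\nu$ over $D$. It vanishes identically if it vanishes for all $l$ smaller than the size of $\widetilde C$.
\end{proof}

The following lemma is the heart of the paper. Its proof extends a word periodically to the right, which turns a two-sided equation into a one-sided recurrence.

\begin{lem}\label{quotients}
Let the finitely many $\psi_i\in L$ have negative sites, and let the finitely many $\varphi_j\in L$ be $\Q$-linearly independent with nonnegative sites. Let $0\ne d\in\Lambda^e$. Consider all matrices $(y_{ij})$ over $F$ such that $d$ annihilates $s=\sum\psi_iy_{ij}\varphi_j$. As the matrix, the index $j$ and the word $w$ vary, the elements
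\[ G_j(w)=\sum_i\psi_i\,(y_{ij}w^{-1}) \]
form a torsion set, and an annihilator can be computed.
\end{lem}

\begin{proof}
Write $d=\sum_{\beta,\nu}p_{\beta\nu}\otimes g_{\beta\nu}z^\beta$ with $0\neq g_{\beta\nu}\in L$. Let $\beta_1$ be the largest $\beta$ that occurs, and take the $p_{\beta_1\nu}$ to be $\Q$-linearly independent. Let $R$ bound the radii of all $p_{\beta\nu}$, $g_{\beta\nu}z^\beta$ and $\varphi_j$, and put $\pi=2R+1$.

Identify a point $e\in\Q^\Sigma$ with $\sum_ae_aa\in F$, and extend $G_j$ linearly. Given a word $w'$ and a tuple $\theta\in(\Q^\Sigma)^\pi$, let $e_0,e_1,\ldots$ consist of the letters of $w'$ followed by $\theta$ repeated forever. Write $g[k]$ for the value of $g\in L$ at $t_i=e_{k+i}$. Put $k_0=|w'|+R$. For $k\ge k_0$, define
\[
S_k=\sum_j\varphi_j[k]\,G_j(e_0\cdots e_{k-1}),\qquad
P_{\beta,k}=\sum_\nu g_{\beta\nu}[k+\beta_1-\beta]\,p_{\beta\nu}.
\]
The values in brackets depend only on $\theta$ and on $k-k_0$ modulo $\pi$. For $\theta$ in a nonempty Zariski open set $U$, they are all defined and $P_{\beta_1,k}\ne0$. Fix such a $\theta$.

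For $l\ge0$, the coefficient of $z^l$ in $S_k$ is obtained from the coefficient of $z^{l+k}$ in $s$ by substituting $t_{l+i}=e_i$ for $i\ge0$. Now let $l>R$, and make this substitution in the coefficient of $z^{l+k+\beta_1}$ in the equation $d\cdot s=0$. The substitution does not affect the $p_{\beta\nu}$. It shows that the coefficient of $z^l$ vanishes in
\begin{equation}\label{recurrence}
Z_k=\sum_\beta P_{\beta,k}\,S_{k+\beta_1-\beta}.
\end{equation}
Hence $Z_k$ lies in the $\Q$-span of the homogeneous components of degree at most $R$ of the products $p_{\beta\nu}\psi_iw$, where $w$ is a word. Only words of length at most $2R$ contribute. This span is therefore finite-dimensional, and it does not depend on $(y_{ij})$ or $w'$.

Solve \eqref{recurrence} for $S_k$ in $D$, and put $X_k=(S_k,\ldots,S_{k+2R})^{\top}$. Doing this $\pi$ times gives
\[ X_k\in C\,X_{k+\pi}+\Gamma\qquad\text{for } k\equiv k_0 \pmod \pi. \]
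Here $C$ is a matrix over $D$, and $\Gamma$ is a finite-dimensional $\Q$-space of columns. Both are computable and independent of $(y_{ij})$ and $w'$. The $y_{ij}$ are polynomials, so $X_k=0$ for large $k$. Thus $X_{k_0}\in\sum_{l\geq 0}C^l\Gamma$. By Lemma \ref{powers}, the possible elements $S_{k_0}$ form a torsion set.

Next, observe that
\[ S_{k_0}=\sum_j\sum_{|w''|=R}f_{j,w''}(\theta)\,G_j(w'w''), \]
where $f_{j,w''}$ is $\sigma^R(\varphi_j)$ times the monomial of $w''$ on the sites $[0,R)$. The functions $f_{j,w''}$ are linearly independent. We can therefore find finitely many $\theta\in U$ such that each $G_j(w'w'')$ is a rational combination of the corresponding elements $S_{k_0}$. This settles all words of length at least $R$. For a shorter word $w$, the element $G_j(w)-\sum_{|v|=R}G_j(vw)\,v$ lies in the finite-dimensional span of the $\psi_iv$ with $|v|<R$.
\end{proof}

\begin{lem}\label{leastword}
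Suppose that $0\ne y\in F$ has an annihilator $\sum u\otimes v$, where all $u,v$ have radius at most $R$. Then the least word of $y$ equals $w_1w_2^lw_3$, with $|w_1|,|w_2|,|w_3|\le5R$.
\end{lem}

\begin{proof}
Let $a_0\cdots a_{k-1}$ be the least word, and assume $k>5R$. Let $fz^k$ be the lowest component of $y$. Its leading monomial is $\prod_it_{a_i,i}$. The part of the annihilator of lowest total degree annihilates $fz^k$, which gives a relation
\[ \sum_{|\alpha|\le R}q_\alpha\,\sigma^\alpha(f)=0. \]
Each $q_\alpha$ has its sites in $[-R,R]\cup[k-2R,k+2R]$. The two intervals come from the two tensor factors and are disjoint, so some $q_\alpha$ is nonzero. Two nonzero terms of the relation, indexed by $\alpha\ne\alpha'$, must share their leading monomial. Hence $a_{i-\alpha}=a_{i-\alpha'}$ for $R<i<k-2R$. After at most $3R$ letters are deleted at each end, the word has period $|\alpha-\alpha'|\le2R$.
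\end{proof}

\begin{lem}\label{products}
Let $\cW_1,\ldots,\cW_k\subseteq\Q\ang A$ be subspaces closed under quotients. The least word of a nonzero element of the span $\cW_1\cdots\cW_k$ is a concatenation of at most $k$ least words of elements of the $\cW_i$ and at most $k$ letters.
\end{lem}

\begin{proof}
The orthogonal space $I_i$ of $\cW_i$ under $\ang{\,,}$ is a two-sided ideal. The identity
\[ \ang{yy',pp'}=\sum_{u}\ang{y,pu}\ang{y',u^{-1}p'}+\sum_{|u|\geq 1}\ang{y,pu^{-1}}\ang{y',up'} \]
shows by induction that $I_1\cdots I_k$ is orthogonal to $\cW_1\cdots\cW_k$.

Call a word $b$ \emph{$i$-bad} if it is not the least word of an element of $\cW_i$. In that case, the functional $\ang{\,\cdot\,,b}$ on $\cW_i$ is a combination of the functionals of the finitely many smaller words. So $b$ is the greatest word of some $p_i\in I_i$. The empty word is not $i$-bad, since $\cW_i$ is nonzero and closed under quotients.

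Let $w$ be the least word of $y\in\cW_1\cdots\cW_k$. Remove from $w$ its shortest $1$-bad prefix, then the shortest $2$-bad prefix of what remains, and so on. If $k$ removals were possible, leaving a word $v$, then $p_1\cdots p_kv$ would have greatest word $w$ and would not be orthogonal to $y$. The process therefore stops earlier, which gives the factorization.
\end{proof}

Let $\Phi$ be a finite set of forms, and let $\ker\Phi\subseteq F^n$ be their common zero set. A form $\ell$ is \emph{$\Phi$-torsion} if $d\ell$ lies in the left $\Lambda^e$-module generated by $\Phi$, for some $d\ne0$. A \emph{$\Phi$-torsion expression} in the variables $(\x_i)_{i\in I}$, where $I\ne\emptyset$, is a sum of products of $\Phi$-torsion forms, each product using each variable once. When such an expression is the input of an algorithm, the elements $d$ are part of the input.

\begin{prop}\label{detect}
Given a $\Phi$-torsion expression $W$, take $m$ and $\gamma$ as in Section \ref{ring}. One can compute a representation $\eta:\Q\ang A\to M_e(K)$, with $K$ a rational function field over $\Q$, with the following property. For all arguments in $\ker\Phi$ of order greater than $3m$,
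\[ \eta\gamma(z^mWz^m)=0\quad\Longrightarrow\quad W=0. \]
\end{prop}

\begin{proof}
For each form $\ell$ in $W$, we know an annihilator of $\ell(\ker\Phi)$. Apply Lemma \ref{quotients} to \eqref{cores}. Then apply its mirror image to the resulting elements $\sum_i\psi_i(y_{ij}w^{-1})$, using the independence of the $\psi_i$. We obtain a computable annihilator for the span $\cW$ of all quotients of all the cores.

Let $\cW_0\subseteq\Q\ang A$ be the space of polynomials of degree at most $2m$. By \eqref{blocks}, the polynomial $y=\gamma(z^mWz^m)$ lies in $\cW_0(\cW\cW_0)^{|I|}$. If $W\ne0$, then $y\ne0$. Lemmas \ref{leastword} and \ref{products} give a computable $h$ such that the least word of $y$ belongs to one of the finitely many languages $v_1^*\cdots v_h^*$ with $1\le|v_i|\le h$.

For each such language, take a weighted automaton for the rational series $\prod_{i=1}^h(1-\theta_iv_i)^{-1}$, where the $\theta_i$ are commuting indeterminates. Its transition matrices form a representation. A linear functional of the image of $y$ equals
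\[ \sum_{l_1,\ldots,l_h\geq 0}\ang{y,v_1^{l_1}\cdots v_h^{l_h}}\,\theta_1^{l_1}\cdots\theta_h^{l_h}, \]
and this is nonzero if the support of $y$ meets the language. Let $\eta$ be the direct sum of these representations.
\end{proof}

The last step is the familiar passage from a bounded language to a commutative series; compare \cite{BCNSW}.

\section{Multilinear identities}\label{identities}

Throughout this section, $V\subseteq F^n$ is an arbitrary subspace, and $V_{>c}$ is the subspace of its vectors of order greater than $c$. Let $\Phi$ be a finite set of forms vanishing on $V$, whose left $E$-span contains every form vanishing on $V$. Such a set exists because $E^n$ is finite-dimensional. Nothing in this section is required to be effective.

An \emph{expression} in the variables $(\x_i)_{i\in I}$ is a formal sum of terms \eqref{term} with constants $u_j\in\Lambda$. More precisely, it is an element of $\cE_I$, the direct sum of one copy of $N\otimes_\Lambda\cdots\otimes_\Lambda N$ ($|I|$ factors) for each ordering of $I$. We set $\cE_\emptyset=\Lambda$. An expression is \emph{eventually zero} if it vanishes on $(V_{>c})^I$ for some $c$.

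\begin{thm}\label{structure}
Every eventually zero expression $B\in\cE_I$, with $I\ne\emptyset$, can be written in $\cE_I$ as a finite sum
\begin{equation}\label{decomp}
B=\sum_\nu A_\nu W_\nu A'_\nu ,
\end{equation}
where the $W_\nu$ are eventually zero $\Phi$-torsion expressions, and $A_\nu,A'_\nu$ are expressions in the remaining variables.
\end{thm}

The proof needs two separation lemmas. The first is a case of Amitsur's theorem on generalized identities \cite{Am}, which has a short direct proof in $\Lambda$.

\begin{lem}\label{gpi}
For each permutation $\pi$ of $\{1,\ldots,p\}$, let $T_\pi=\sum w_0\otimes\cdots\otimes w_p\in\Lambda^{\otimes(p+1)}$. If $\sum_\pi\sum w_0\zeta_{\pi(1)}w_1\cdots\zeta_{\pi(p)}w_p=0$ for all $\zeta_j\in\Lambda$, then every $T_\pi$ is zero.
\end{lem}

\begin{proof}
We may assume that the $w_i$ are homogeneous. Fix $a\in\Sigma$, and take $\zeta_j=z^kt_{a,0}^jz^k$ with $k$ large. In each product, the $w_i$ occupy disjoint sets of sites near even multiples of $k$. The $\zeta_j$ contribute a monomial on sites near odd multiples of $k$. This monomial and the total degree determine $\pi$ and all the degrees $\deg w_i$. Hence the substitution is injective on the tensors in question.
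\end{proof}

\begin{lem}\label{slots}
Let $T=\sum W_0\otimes\cdots\otimes W_p$ be a finite sum in which each $W_k$ is a constant or a product of forms, and each term uses each variable $\x_i$, $i\in I$, once. Group the terms according to which variables lie in which tensor slots. If the $\Lambda^{\otimes(p+1)}$-valued function $T$ is eventually zero, then so is each group.
\end{lem}

\begin{proof}
Fix a variable $\x_i$ and a slot $k$, and let $T'$ be the sum of the terms having $\x_i$ in slot $k$. It suffices to show that $T'$ is eventually zero, since we may then repeat the argument with the next variable.

Take $m$ and $\gamma$ for the forms occurring in $T$, and let $\mathbf y(\x)\in F^{n'}$ be the vector of all their cores. By Makar-Limanov's theorem \cite{ML}, the skew field of fractions $\mathcal D$ of the first complex Weyl algebra contains a free algebra on two generators. Hence it contains a copy of $\Q\ang A$. The ring $\mathcal D\otimes_{\mathbb C}\mathcal D^{\op}$ is Noetherian, being an Ore localization of the second Weyl algebra. The rows of length $n'$ over this ring that vanish on $\mathbf y(V_{>c})$ form a submodule, which increases with $c$. Choose $c_1\ge3m$ such that this submodule is constant for $c\geq c_1$ and $T$ vanishes on $(V_{>c_1})^I$.

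Fix the variables other than $\x_i$ in $V_{>c_1}$. In $T-T'$, slot $k$ now has bounded degree. In $T'$, its degrees exceed this bound once $\x_i$ has large order. So $T'=0$ for all $\x_i\in V_{>c}$, with $c$ depending on the fixed vectors.

Expand the other slots of $T'$ in a $\Q$-basis. The equation $T'=0$ becomes a system of equations in slot $k$. By \eqref{blocks} and Lemma \ref{encode}, this system is equivalent to two-sided linear equations on $\mathbf y(\x_i)$ with coefficients in $\Q\ang A$. These hold on $V_{>c}$, so they hold on $V_{>c_1}$ by the choice of $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let the columns of $P\in(\Lambda^e)^{n\times\rho}$ be a basis of the right kernel of $\Phi$ over $E$. A form $\ell$ is $\Phi$-torsion if and only if $\ell P=0$. So the quotient $\overline N$ of $N$ by the $\Phi$-torsion forms embeds, as a $\Lambda$-bimodule, in $\Lambda\otimes\Q^\rho\otimes\Lambda$.

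A form $\ell$ that vanishes on $V_{>c}$ has finite-dimensional image on $V$. Hence $d\ell$ vanishes on $V$ for some $d\ne0$, and so $\ell P=0$. Applying this to one variable at a time, we see the following: if an expression vanishes on $(V_{>c})^I$, it still vanishes when any of its arguments are replaced by vectors $P\cdot\zeta$ with $\zeta\in\Lambda^\rho$.

Let $\cJ\subseteq\cE_I$ be the set of sums \eqref{decomp}; its elements are eventually zero. Let $\cE^{p}\subseteq\cE_I$ be spanned by the products of forms with at most $p$ factors that are not $\Phi$-torsion. We show by induction on $p$ that an eventually zero $B\in\cE^p$ lies in $\cJ$. This is clear for $p=0$.

For $J\ne\emptyset$, let $\cP_J$ be the bimodule of $\Phi$-torsion expressions in the variables $J$, modulo those that are eventually zero. Put $\cP_\emptyset=\Lambda$. Modulo $\cE^{p-1}$, write $B$ as a sum of terms
\[ W_0\,\ell_1(\x_{j_1})\,W_1\cdots\ell_p(\x_{j_p})\,W_p, \]
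where $W_k$ is a $\Phi$-torsion expression in a set of variables $J_k$, or a constant if $J_k=\emptyset$. The terms with a given \emph{pattern} $(J_0,j_1,J_1,\ldots,j_p,J_p)$ define an element
\[ b\in\cP_{J_0}\otimes_\Lambda\overline N\otimes_\Lambda\cP_{J_1}\otimes_\Lambda\cdots\otimes_\Lambda\overline N\otimes_\Lambda\cP_{J_p}. \]
If every $b$ is zero, then $B\in\cE^{p-1}+\cJ$ by right exactness of the tensor product, and the induction is complete.

The bimodules $\cP_J$ and $\overline N$ are torsion-free on each side. They are therefore flat on each side, and so are their tensor products. The embedding of $\overline N$ thus induces an injection of the displayed module into
\[ \cP_{J_0}\otimes\Q^\rho\otimes\cP_{J_1}\otimes\cdots\otimes\Q^\rho\otimes\cP_{J_p}. \]
Let $b'$ be the image of $b$. The sets $J_k$ are disjoint, and tensor products of linearly independent functions of disjoint variables are linearly independent. So it suffices to show that $b'$ is eventually zero as a tensor-valued function.

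Substitute $\x_j=P\cdot\zeta_j$ in $B$ for all $j\in\{j_1,\ldots,j_p\}$. The result vanishes when the other arguments lie in $V_{>c}$, for a suitable $c$. The substitution kills every term having a $\Phi$-torsion form in one of these $p$ variables. In particular, it kills $\cE^{p-1}$ and all patterns with a different set $\{j_1,\ldots,j_p\}$. Taking each $\zeta_j$ with a single nonzero coordinate, we separate the orderings of this set by Lemma \ref{gpi}. Lemma \ref{slots} then separates the tuples $(J_0,\ldots,J_p)$. Hence each $b'$ is eventually zero.
\end{proof}

\section{Algorithms}\label{algorithms}

Fix a multilinear automaton, and let $V$ be the $\Q$-span of the values of all trees. The first lemma is the standard dimension argument for weighted tree automata \cite{Sei}.

\begin{lem}\label{span}
Given a representation $\eta:F\to M_e(K)$ over a rational function field, one can compute finitely many trees whose values have the same $K$-span under $\eta$ as all of $V$.
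\end{lem}

\begin{proof}
Each $\mu_f$ induces a $K$-multilinear map on the finite-dimensional space $M_e(K)^n$. The spans of the values of the trees of height at most $h$ increase with $h$. They are constant as soon as two consecutive ones agree.
\end{proof}

Apply the lemma to the regular representation of $F$ modulo the words of length greater than $c$. We can then compute a list $\mathcal B_c$ of values that form a basis of $V/V_{>c}$. Every $\x\in V$ is uniquely a sum
\begin{equation}\label{split}
\x=\x^++\sum_{\vv\in\mathcal B_c}\lambda_{\vv}(\x)\,\vv,\qquad \x^+\in V_{>c}.
\end{equation}
The $\lambda_\vv$ are computable linear functions of the coefficients of words of length at most $c$.

\begin{prop}\label{testset}
Let $\Phi$ be any finite set of forms, let $W$ be a $\Phi$-torsion expression in the variables $I$, and let $c\ge3m$, with $m$ as in Section \ref{ring}. One can compute a finite set $\mathcal T(W,c)\subseteq V_{>c}$ with this property: if $W$ vanishes on $\mathcal T(W,c)^I$, then it vanishes on $(V_{>c}\cap\ker\Phi)^I$.
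\end{prop}

\begin{proof}
Take $\eta$ from Proposition \ref{detect}, and let $\mathbf y(\x)$ be the vector of all cores of the forms in $W$. For fixed words $p,q$, the matrix $\eta(p^{-1}yq^{-1})$ is a block of the image of $y$ under a larger representation. To obtain it, attach to $\eta$ a chain of blocks reading $p$ and another reading $q$. Single coefficients of $y$ are also matrix entries of representations.

By \eqref{split}, the vector $\eta(\mathbf y(\x^+))$ is therefore a $K$-linear function of $\eta'(\x)$, for a computable representation $\eta'$. Apply Lemma \ref{span} to $\eta'$, and let $\mathcal T(W,c)$ consist of the vectors $\x(t)^+$ for the resulting trees $t$. Their images span the same $K$-space as $\eta(\mathbf y(V_{>c}))$.

By \eqref{blocks}, the matrix $\eta\gamma(z^mWz^m)$ is $K$-multilinear in the vectors $\eta(\mathbf y(\x_i))$. If $W$ vanishes on $\mathcal T(W,c)^I$, then this matrix vanishes on all of $(V_{>c})^I$. Proposition \ref{detect} completes the proof.
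\end{proof}

\begin{defn}\label{certified}
Let $\Phi$ be a finite set of forms. An expression without variables is \emph{$\Phi$-certified} if it is zero. An expression $B$ with at least one variable is \emph{$\Phi$-certified} if there are an identity \eqref{decomp}, with $\Phi$-torsion expressions $W_\nu$, and an integer $c$, such that:
\begin{enumerate}
\item $c$ meets the bound of Proposition \ref{testset} for each $W_\nu$, and $W_\nu$ vanishes on all tuples from $\mathcal T(W_\nu,c)$;
\item $\mathcal B_c\subseteq\ker\Phi$;
\item substituting any element of $\mathcal B_c$ for any one variable of $B$ gives a $\Phi$-certified expression.
\end{enumerate}
\end{defn}

This property is recursively enumerable. Indeed, one guesses the identities, the integers, and the relations showing that forms are $\Phi$-torsion; everything else is a finite computation.

\begin{lem}\label{soundcomplete}
A $\Phi$-certified expression vanishes whenever its arguments lie in $V\cap\ker\Phi$. Conversely, if $\Phi$ is chosen as in Section \ref{identities}, then every expression that vanishes on $V$ is $\Phi$-certified.
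\end{lem}

\begin{proof}
Both parts go by induction on the number $r$ of variables. Let $B$ be certified, and let $\x_i\in V\cap\ker\Phi$. By (2), we have $\x_i^+\in V_{>c}\cap\ker\Phi$. By (3) and induction, replacing the arguments $\x_i$ by $\x_i^+$ one at a time does not change the value of $B$. Finally, $B(\x_1^+,\ldots,\x_r^+)=0$ by (1) and Proposition \ref{testset}.

For the converse, take \eqref{decomp} from Theorem \ref{structure}. Condition (1) holds for large $c$, and (2) holds because $V\subseteq\ker\Phi$. The expressions in (3) vanish on $V$, so they are certified by induction.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{zerothm}]
Run two searches in parallel. The first looks for a tree $t$ with $\ell_0(\x(t))\ne0$. The second looks for a finite set of forms $\Phi\ni\ell_0$ such that $\ell\circ\mu_f$ is $\Phi$-certified for all $\ell\in\Phi$ and all input symbols $f$.

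Suppose that the second search succeeds. By Lemma \ref{soundcomplete}, the space $V\cap\ker\Phi$ is closed under every $\mu_f$, including those of rank zero. It therefore contains all values, and $\ell_0$ vanishes on them.

Suppose instead that the first search never succeeds. Then $\ell_0$ vanishes on $V$, so we may choose $\Phi\ni\ell_0$ as in Section \ref{identities}. Each $\ell\circ\mu_f$ vanishes on $V$, because $V$ is closed under $\mu_f$. By Lemma \ref{soundcomplete}, the second search succeeds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\Sigma$ consist of the nullary output symbols and the pairs $(\delta,i)$, where $\delta$ is an output symbol and $1\le i\le\operatorname{rank}\delta$. A path from the root of a term spells a word in the pairs.

Let $s$ be an output term with parameters. For $j\ge1$, let $P_j(s)\in F$ be the sum of the paths ending in $y_j$. Let $P_0(s)$ be the sum of the paths ending in a nullary symbol, each followed by that symbol. A term without parameters is determined by $P_0$. Substitution for the parameters obeys
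\begin{equation}\label{chain}
P_j\bigl(s[s_1,\ldots,s_k]\bigr)=\sum_{i=1}^kP_i(s)P_j(s_i)+
\begin{cases}P_0(s)&\text{if } j=0,\\ 0&\text{if } j\geq 1.\end{cases}
\end{equation}

Assume first that there is no look-ahead and that all inputs are allowed. Let $\x(t)$ consist of the constant $1$ and the polynomials $P_j(q(t,y_1,\ldots,y_k))$, for all $j$ and all states $q$ of both transducers. By \eqref{chain}, each of these polynomials for $f(t_1,\ldots,t_r)$ is a sum indexed by paths from the root of a right-hand side. The summand of a path is a product of letters and of one coordinate of $\x(t_i)$ for each call on $x_i$ along the path.

Since the transducers are non-self-nested, each $i$ occurs at most once in a summand. Multiplying by the constant coordinate of each missing $\x(t_i)$ gives a term \eqref{term}. Thus $\x(t)$ is computed by a multilinear automaton. By \eqref{chain} again, the difference between the polynomials $P_0$ of the two outputs is $\ell_0(\x(t))$ for a form $\ell_0$ with constants in $F$. Theorem \ref{zerothm} applies.

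In general, take one deterministic bottom-up automaton that provides both look-aheads and recognizes the given set of inputs. Use one block of coordinates for each of its states. Place the vector above in the block of the state of $t$, and put zeros elsewhere. Summing the transition maps over all tuples of states of the children gives a multilinear automaton for this larger vector. Let $\ell_0$ be the sum of the forms above over the accepting blocks.
\end{proof}

\section{Open problems}\label{open}

Our argument does not settle Engelfriet's problem in full. Formula \eqref{chain} is valid for every macro tree transducer, but self-nesting produces terms with several coordinates of the same vector. The proof of Theorem \ref{structure} varies the factors of a term independently, and so it does not apply.

\begin{prob}
Does Theorem \ref{zerothm} remain true when the $\mu_f$ are arbitrary noncommutative polynomial maps?
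\end{prob}

A positive answer would decide equivalence for all deterministic macro tree transducers. Our algorithm is also an unbounded search, which leaves its complexity unknown.

\begin{prob}
Is there an elementary bound on the height of a smallest input that separates two inequivalent non-self-nested macro tree transducers?
\end{prob}

\end{document}
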